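\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\cC}{\mathcal C}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A short proof of the $L^p$ equivalence theorem]{A short proof of the equivalence theorem for $L^p$-operator algebras of \'etale groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chung, Delf\'in and Wang that equivalent \'etale groupoids, Hausdorff or not, have Morita equivalent reduced and full $L^p$-operator algebras for all $p\in[1,\infty]$. Fullness and nondegeneracy hold before completion, so nothing has to be approximated. For the full norm, we induce representations by an explicit matrix formula and estimate the result by one application of H\"older's inequality. The proof uses no disintegration of groupoid representations, no Borel convolution algebra and no $p$-operator space theory.
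\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $C^*$-algebras of an \'etale groupoid, introduced by Renault \cite{Ren}, depend up to Morita equivalence only on the equivalence class of the groupoid. This is Renault's equivalence theorem; see \cite{MRW} for the full algebras and \cite{SW} for the reduced ones.

Groupoid algebras acting on $L^p$-spaces were studied by Gardella and Lupini \cite{GL} and, in the generality considered here, by Bardadyn, Kwa\'sniewski and McKee \cite{BKM}. Chung, Delf\'in and Wang \cite{CDW} recently extended the equivalence theorem to them, with Morita equivalence of Banach algebras understood as in \cite{Par}. We give a simpler proof of their result; see Corollaries~\ref{cor:red} and~\ref{cor:full}.

\begin{mainthm}[\cite{CDW}]
Let $G$ and $H$ be equivalent locally compact, locally Hausdorff, \'etale groupoids whose unit spaces are paracompact, and let $p\in[1,\infty]$. Then $F^p_{\red}(G)$ is Morita equivalent to $F^p_{\red}(H)$, and $F^p(G)$ is Morita equivalent to $F^p(H)$.
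\end{mainthm}

The proof in \cite{CDW} takes place in the linking groupoid $L$ and has two long steps. The first constructs approximate identities out of the pairings \cite[Section~4]{CDW}. The second shows that $F^p(G)$ embeds isometrically in $F^p(L)$ \cite[Section~5]{CDW}. There a representation is disintegrated into spatial partial isometries, extended to Borel functions, dilated along a Borel partition of $L^{(0)}$, and integrated again. A version of that dilation with coefficients appears in \cite{Chung}. For $1<p<\infty$, Chung and Zhang \cite[Theorem~1.2]{CZ} have since removed paracompactness and obtained a finer equivalence, defined through the $p$-Haagerup tensor product. They use approximate identities that factor through contractive rows and columns, together with an extension lemma for the full norm.

We keep the linking groupoid and replace both long steps. The first becomes the algebraic identity \eqref{eq:fullness}. For the second, take a partition of unity $(h_i)$ on $L^{(0)}$ and write $h_i=\phi_i*\psi_i$, where $\phi_i$ and $\psi_i$ are copies of $h_i^{1/q}$ and $h_i^{1/p}$ on mutually inverse bisections and $1/p+1/q=1$. A representation $\pi$ of the convolution algebra of $G$ then gives one for $L$ by the formula
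\[
 \rho(f)=\bigl[\pi(\psi_i*f*\phi_j)\bigr]_{i,j}.
\]
Multiplicativity is immediate, and contractivity follows from H\"older's inequality. An elementary regrouping argument (Lemma~\ref{lem:decomp}) deals with non-Hausdorff groupoids. Beyond the basic properties of \'etale and linking groupoids, we quote only the three classical facts about $L^p$-spaces in Section~\ref{ssec:facts}. In particular, we do not need the disintegration theorems or the norm estimates of \cite{BKM}, even for $p=1,\infty$.

Several of the ideas are borrowed. The comparison of reduced norms is that of \cite[Theorem~4.1]{SW} and \cite[Theorem~3.3]{CDW}. Mapping an algebra into matrices over a full corner is a standard device \cite{Brown,BMP}, and row and column factorizations are used in the $L^p$ setting in \cite[Section~6]{CDW} and \cite{CZ}. The splitting $|f|=|f|^{1/p}|f|^{1/q}$ is the usual one in Schur's test and in $I$-norm estimates \cite{Ren,BKM}. We know \cite[Section~5.1]{CZ} only in outline, so it may overlap with our construction of $\rho$. We claim priority neither for the use of rows and columns nor for the removal of paracompactness in Remark~\ref{rem:para}.

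\subsection*{Organization of the paper.}
Section~\ref{sec:prelim} fixes definitions and lists the quoted results. Section~\ref{sec:red} reduces the theorem to a comparison of norms and settles the reduced case. Section~\ref{sec:full} settles the full case.

\section{Preliminaries}\label{sec:prelim}

As in \cite{CDW}, scalars are complex, and groupoids are \'etale with locally compact Hausdorff unit space but need not be Hausdorff. An \emph{$L^p$-space} is a Banach space isometric to some $L^p(\mu)$, and $q$ is the exponent conjugate to $p$. Primes denote Banach space duals and adjoints, and $C_c^+$ denotes the nonnegative functions in $C_c$.

\subsection{Convolution algebras and their completions}

A function on a groupoid $G$ is \emph{elementary} if it is the extension by zero of an element of $C_c(W)$, for an open bisection $W$. Its support is always taken in $W$. The convolution algebra $\cC(G)$ is the linear span of the elementary functions \cite[Section~3]{Exel}. If $f\in C_c(V)$ and $g\in C_c(W)$ are elementary, then $f*g\in C_c(VW)$ and
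\[
 (f*g)(\alpha\beta)=f(\alpha)g(\beta)\qquad(\alpha\in V,\ \beta\in W,\ s(\alpha)=r(\beta)).
\]
For $u,v\in C_c(G^{(0)})$ we thus have $(u*f*v)(\gamma)=u(r(\gamma))f(\gamma)v(s(\gamma))$. Put $f^*(\gamma)=\overline{f(\gamma^{-1})}$ and
\[
 \|f\|_{I,s}=\sup_{x\in G^{(0)}}\sum_{s(\gamma)=x}|f(\gamma)|,\qquad
 \|f\|_{I,r}=\sup_{x\in G^{(0)}}\sum_{r(\gamma)=x}|f(\gamma)|.
\]
The larger of these is $\|f\|_I$. For elementary $f$ it equals $\|f\|_\infty$.

A \emph{representation} of $\cC(G)$ on a Banach space $E$ is an $I$-norm contractive homomorphism $\pi\colon\cC(G)\to B(E)$, possibly degenerate. For $x\in G^{(0)}$ and $G_x=s^{-1}(x)$, the regular representation on $\ell^p(G_x)$ is given by the matrix
\[
 \lambda^G_x(f)=\bigl[f(\alpha\beta^{-1})\bigr]_{\alpha,\beta\in G_x}.
\]
The algebras $F^p_{\red}(G)$ and $F^p(G)$ are the completions of $\cC(G)$ in the norms
\[
 \|f\|_{F^p_{\red}(G)}=\sup_x\|\lambda_x^G(f)\|,\qquad
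 \|f\|_{F^p(G)}=\sup_\pi\|\pi(f)\|,
\]
where $\pi$ runs over all representations on $L^p$-spaces.

An open set $U\subseteq L^{(0)}$ in a groupoid $L$ is \emph{full} if $r(s^{-1}(U))=L^{(0)}$. The reduction $L|_U=r^{-1}(U)\cap s^{-1}(U)$ is an open subgroupoid. Extension by zero makes $\cC(L|_U)$ a subalgebra of $\cC(L)$ and preserves $\|\cdot\|_{I,s}$ and $\|\cdot\|_{I,r}$.

\subsection{Equivalences and linking groupoids}

A \emph{$(G,H)$-equivalence} is a locally compact, locally Hausdorff space $Z$ with commuting free and proper actions of $G$ on the left and $H$ on the right, whose anchor maps are open and induce homeomorphisms $Z/H\cong G^{(0)}$ and $G\backslash Z\cong H^{(0)}$. Its \emph{linking groupoid} \cite[Lemma~2.1]{SW} is the topological groupoid
\[
 L=G\sqcup Z\sqcup Z^{\op}\sqcup H,\qquad L^{(0)}=G^{(0)}\sqcup H^{(0)}.
\]
Here $Z$ consists of the arrows from $H^{(0)}$ to $G^{(0)}$, with the anchor maps as range and source, and $Z^{\op}=Z^{-1}$. Thus $G^{(0)}$ and $H^{(0)}$ are full open sets with reductions $G$ and $H$.

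The groupoid $L$ is \'etale. Indeed, $L^{(0)}$ is open, so each arrow has an open neighborhood $W$ with $W^{-1}W\cup WW^{-1}\subseteq L^{(0)}$, and the open maps $r$ and $s$ are injective on $W$.

\subsection{Morita equivalence}

\begin{defn}[\cite{Par}]
A \emph{Morita equivalence} between Banach algebras $A$ and $B$ consists of a Banach $B$-$A$-bimodule $\X$, a Banach $A$-$B$-bimodule $\Y$, and bilinear pairings $\X\times\Y\to B$ and $\Y\times\X\to A$, such that:
\begin{enumerate}
\item the actions and pairings are contractive and define an associative matrix product on $\left(\begin{smallmatrix}A&\Y\\ \X&B\end{smallmatrix}\right)$;
\item (nondegeneracy) each of $B\X$ and $\X A$ has dense span in $\X$, and each of $A\Y$ and $\Y B$ has dense span in $\Y$;
\item (fullness) the values of the pairings have dense span in $B$ and in $A$.
\end{enumerate}
\end{defn}

\subsection{Three facts about $L^p$-spaces}\label{ssec:facts}

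\begin{enumerate}
\item[(F1)] For $1<p\leq\infty$, the dual of an $L^p$-space is an $L^q$-space. The bidual of an $L^1$-space is an $L^1$-space. See \cite{Lacey}.
\item[(F2)] For $1\leq p<\infty$, the range of a contractive projection on an $L^p$-space is an $L^p$-space \cite[\S17, Theorem~3]{Lacey}.
\item[(F3)] Let $1\leq p<\infty$, let $T$ be compact Hausdorff, and let $\sigma\colon C(T)\to B(E)$ be a unital contractive homomorphism, with $E$ an $L^p$-space. Then there are an isometric identification $E=L^p(\mu)$ and a $*$-homomorphism $\sigma_0\colon C(T)\to L^\infty(\mu)$ such that $\sigma(v)$ is multiplication by $\sigma_0(v)$.
\end{enumerate}
For $p=2$, (F3) is the spectral theorem, since $\sigma$ is then a $*$-representation. For $p\neq2$ it follows from the Banach--Lamperti theorem; see \cite[Theorem~2.13]{BKM}.

\section{The Banach pair and the reduced $L^p$-operator algebras}\label{sec:red}

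\begin{prop}\label{prop:pair}
Let $L$ be the linking groupoid of a $(G,H)$-equivalence $Z$. In the completion of $\cC(L)$ for any submultiplicative norm, the closures of $\cC(G)$ and $\cC(H)$ are Morita equivalent.
\end{prop}

\begin{proof}
Call these closures $A$ and $B$. Let $\cC(Z)$ and $\cC(Z^{\op})$ be the spans of the elementary functions on bisections contained in $Z$ and $Z^{\op}$, and let $\Y$ and $\X$ be their respective closures. Multiplication in the completion gives actions and pairings satisfying (1).

Every $f\in\cC(L)$ vanishes off a compact set. Hence $e*f=f=f*e'$ whenever $e,e'\in C_c(L^{(0)})$ equal $1$ on the range and the source of that set, respectively. For $f\in\cC(Z)$ we can take $e\in C_c(G^{(0)})$ and $e'\in C_c(H^{(0)})$, and the other way round for $f\in\cC(Z^{\op})$. This proves (2).

Let $a\in\cC(G)$ vanish off the compact set $C\subseteq G$. Since $r(Z)=G^{(0)}$, there are open bisections $S_1,\dots,S_n\subseteq Z$ and functions $h_i\in C_c^+(r(S_i))$ with $\sum_ih_i=1$ on $r(C)$. Define $\phi_i\in C_c(S_i)$ by $\phi_i(z)=h_i(r(z))^{1/2}$. Then $\phi_i*\phi_i^*=h_i$, so
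\begin{equation}\label{eq:fullness}
 a=\sum_{i=1}^n\phi_i*(\phi_i^**a),\qquad \phi_i\in\cC(Z),\quad \phi_i^**a\in\cC(Z^{\op}).
\end{equation}
Thus the $A$-valued pairing is full. Exchanging $G$ and $H$ completes the proof of (3).
\end{proof}

It remains to show that the reduced and full norms of $L$ restrict to those of $G$ and $H$.

\begin{prop}[cf.\ {\cite[Theorem~4.1]{SW}, \cite[Theorem~3.3]{CDW}}]\label{prop:red}
Let $L$ be a groupoid, let $U\subseteq L^{(0)}$ be full and open, and put $G=L|_U$. Then $\|a\|_{F^p_{\red}(L)}=\|a\|_{F^p_{\red}(G)}$ for all $a\in\cC(G)$ and $p\in[1,\infty]$.
\end{prop}

\begin{proof}
Given $y\in L^{(0)}$, choose $\gamma\in L$ with $r(\gamma)=y$ and $x=s(\gamma)\in U$. The bijection $\alpha\mapsto\alpha\gamma$ from $L_y$ to $L_x$ identifies the matrices $\lambda_y^L(a)$ and $\lambda_x^L(a)$, so only units $x\in U$ matter. For such $x$ and $\alpha,\beta\in L_x$, the entry $a(\alpha\beta^{-1})$ vanishes unless $\alpha,\beta\in G_x$. Hence $\lambda_x^L(a)=\lambda_x^G(a)\oplus0$.
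\end{proof}

Propositions~\ref{prop:pair} and~\ref{prop:red} give the first half of the theorem.

\begin{cor}\label{cor:red}
If $G$ and $H$ are equivalent, then $F^p_{\red}(G)$ and $F^p_{\red}(H)$ are Morita equivalent for all $p\in[1,\infty]$.\qed
\end{cor}

\section{The full $L^p$-operator algebras}\label{sec:full}

\subsection{Two estimates for representations}

In this subsection, $p\in[1,\infty]$, $\pi$ is a representation of $\cC(G)$ on an $L^p$-space $E$, and $\xi\in E$, $\eta\in E'$.

\begin{lem}\label{lem:sum}
For $v_1,\dots,v_n\in C_c^+(G^{(0)})$,
\begin{align*}
 \sum_k\|\pi(v_k)\xi\|^p&\leq\Bigl\|\sum_kv_k^p\Bigr\|_\infty\|\xi\|^p&&\text{if }p<\infty,\\
 \sum_k\|\pi(v_k)'\eta\|^q&\leq\Bigl\|\sum_kv_k^q\Bigr\|_\infty\|\eta\|^q&&\text{if }p>1.
\end{align*}
\end{lem}

\begin{proof}
Let $p<\infty$. We reduce to (F3) in the standard way (cf.\ \cite{GT} and \cite[Lemma~2.33]{BP}). Put $\sigma(v)=\pi(v)''$ for $v\in C_c(G^{(0)})$; the bidual matters only when $p=1$. Take a net $0\leq e_\nu\leq1$ in $C_c(G^{(0)})$ that is eventually $1$ on each compact set. Along a subnet, $\sigma(e_\nu)$ converges pointwise weak$^*$ to a contraction $P$ on $E''$. Since $\sigma(v)$ is weak$^*$ continuous, $\sigma(v)P=\sigma(v)=P\sigma(v)$. Taking $v=e_\nu$ and passing to the limit gives $P^2=P$.

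For $c\in\mathbb C$, the operator $\sigma(v)+cP$ is the limit of $\sigma((v+c)e_\nu)$, so its norm is at most $\|v+c\|_\infty$. We therefore obtain a unital contractive homomorphism from the unitization of $C_0(G^{(0)})$ to $B(PE'')$. By (F1)--(F3), we may assume that $PE''=L^p(\mu)$ and that $\sigma$ acts there through a $*$-homomorphism $\sigma_0$ into $L^\infty(\mu)$. As $\pi(v_k)\xi=\sigma(v_k)P\xi$,
\[
 \sum_k\|\pi(v_k)\xi\|^p=\int\sigma_0\Bigl(\sum_kv_k^p\Bigr)|P\xi|^p\,d\mu\leq\Bigl\|\sum_kv_k^p\Bigr\|_\infty\|\xi\|^p.
\]
We used only that $\pi$ is a contractive homomorphism on the commutative algebra $C_c(G^{(0)})$. For $p>1$ the argument thus also applies to $v\mapsto\pi(v)'$ on the $L^q$-space $E'$, which gives the second inequality.
\end{proof}

\begin{lem}\label{lem:dom}
Let $w$ be elementary, and let $u,v\in C_c^+(G^{(0)})$ satisfy $|w(\gamma)|\leq u(r(\gamma))v(s(\gamma))$ for all $\gamma\in G$. Then
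\[
 |\langle\eta,\pi(w)\xi\rangle|\leq\|\pi(u)'\eta\|\,\|\pi(v)\xi\|.
\]
\end{lem}

\begin{proof}
For $\eps>0$, the function $w_\eps(\gamma)=w(\gamma)/\bigl(u(r(\gamma))v(s(\gamma))+\eps\bigr)$ is elementary and bounded by $1$, so $\|\pi(w_\eps)\|\leq1$. Apply $\pi$ to the identity $w=u*w_\eps*v+\eps w_\eps$ and let $\eps\to0$.
\end{proof}

\subsection{Decompositions with little cancellation}

For Hausdorff $G$ the next lemma is immediate, since a partition of unity on $G$ gives $F=|f|$. Related adjustments of bisection decompositions appear in \cite[Lemma~6.5]{ClZ} and \cite[Lemma~1.6]{CDRS}.

\begin{lem}\label{lem:decomp}
Let $f\in\cC(G)$ and $\eps>0$. Then $f$ is a finite sum of elementary functions $f_k$ such that $F=\sum_k|f_k|$ satisfies
\[
 \|F\|_{I,s}\leq\|f\|_{I,s}+\eps,\qquad \|F\|_{I,r}\leq\|f\|_{I,r}+\eps.
\]
\end{lem}

\begin{proof}
Write $f=\sum_mg_m$ with $g_m\in C_c(W_m)$ elementary. We construct a decomposition that satisfies the first inequality and has $F\leq\sum_m|g_m|$ pointwise. Repeating the construction on the new decomposition, with $r$ in place of $s$, then gives the second inequality and preserves the first.

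Fix $x\in G^{(0)}$, and let $\gamma_1,\dots,\gamma_n$ be the distinct arrows of $\bigcup_mW_m$ with source $x$. The sets $M_l=\{m:\gamma_l\in W_m\}$ are disjoint, because each $W_m$ is a bisection. Put
\[
 V_l=\bigcap_{m\in M_l}W_m,\qquad d_l=\sum_{m\in M_l}g_m.
\]
Then $d_l$ is continuous on the open bisection $V_l$, and $d_l(\gamma_l)=f(\gamma_l)$. Hence $x$ has an open neighborhood $N\subseteq\bigcap_ls(V_l)$ on which
\[
 \sum_l\bigl|d_l\circ(s|_{V_l})^{-1}\bigr|\leq\|f\|_{I,s}+\eps.
\]
If $m\notin\bigcup_lM_l$, then $x$ lies outside the compact set $s(\supp g_m)$. Shrink $N$ so that it misses these sets.

Let $h\in C_c^+(N)$. For $m\in M_l$ we have $W_m\cap s^{-1}(N)\subseteq V_l$, so $d_l*h\in C_c(V_l)$ is elementary. Moreover,
\[
 f*h=\sum_ld_l*h,\qquad \sum_l|d_l*h|\leq\Bigl(\sum_m|g_m|\Bigr)*h,
\]
and for every $y\in G^{(0)}$,
\[
 \sum_l\sum_{s(\gamma)=y}|(d_l*h)(\gamma)|\leq h(y)\bigl(\|f\|_{I,s}+\eps\bigr).
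\]
Now choose finitely many such functions $h$, for various points $x$, whose sum is at most $1$ and equals $1$ on the compact set $\bigcup_ms(\supp g_m)$. The corresponding functions $d_l*h$ form the required decomposition.
\end{proof}

These lemmas already determine the full norm at the endpoints.

\begin{cor}[{\cite[Theorem~5.13(1)]{BKM}}]\label{cor:ends}
For $f\in\cC(G)$ we have $\|f\|_{F^1(G)}=\|f\|_{I,s}$ and $\|f\|_{F^\infty(G)}=\|f\|_{I,r}$.
\end{cor}

\begin{proof}
The column and row sums of the matrices $\lambda_x^G(f)$ give the inequalities $\geq$. For the converse, take $f_k$ and $F$ from Lemma~\ref{lem:decomp}, and define $u_k,v_k\in C_c^+(G^{(0)})$ by
\[
 u_k(x)=\sum_{r(\gamma)=x}|f_k(\gamma)|,\qquad v_k(x)=\sum_{s(\gamma)=x}|f_k(\gamma)|.
\]
Choose $e\in C_c(G^{(0)})$ with $0\leq e\leq1$ and $e=1$ on all their supports. Lemma~\ref{lem:dom} applies to $f_k$ with either of the pairs $(e,v_k)$ and $(u_k,e)$. For a representation $\pi$ on an $L^p$-space and unit vectors $\xi,\eta$, Lemma~\ref{lem:sum} then gives
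\[
 |\langle\eta,\pi(f)\xi\rangle|\leq
 \begin{cases}
 \sum_k\|\pi(v_k)\xi\|\leq\|F\|_{I,s}&\text{if }p=1,\\[2pt]
 \sum_k\|\pi(u_k)'\eta\|\leq\|F\|_{I,r}&\text{if }p=\infty.
 \end{cases}
\]
Let $\eps\to0$.
\end{proof}

\subsection{Induced representations and the reduction theorem}

For clopen $U$, the following is \cite[Theorem~5.13]{CDW}.

\begin{thm}\label{thm:full}
Let $L$ be a groupoid with paracompact unit space, let $U\subseteq L^{(0)}$ be full and open, and put $G=L|_U$. Then $\|a\|_{F^p(L)}=\|a\|_{F^p(G)}$ for all $a\in\cC(G)$ and $p\in[1,\infty]$.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:ends} we may assume $1<p<\infty$. Representations of $\cC(L)$ restrict to representations of $\cC(G)$, which gives $\leq$. Now fix $a\in\cC(G)$ and a representation $\pi$ of $\cC(G)$ on an $L^p$-space $E$. It suffices to find a representation $\rho$ of $\cC(L)$ on an $L^p$-space with $\|\rho(a)\|\geq\|\pi(a)\|$.

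\smallskip
\emph{Construction.} Put $S_0=U$. Choose $h_0\in C_c(U)$ with $0\leq h_0\leq1$ and $h_0(r(\gamma))=h_0(s(\gamma))=1$ whenever $a(\gamma)\neq0$. Since $U$ is full, the ranges of the open bisections with source in $U$ cover $L^{(0)}$. Take a partition of unity whose supports are compact, form a locally finite family, and refine this cover. Multiply it by $1-h_0$ and adjoin $h_0$. We obtain open bisections $S_i$ and functions $h_i$, indexed by a set $J\ni0$, such that the supports of the $h_i$ are locally finite and
\[
 s(S_i)\subseteq U,\qquad h_i\in C_c^+(r(S_i)),\qquad\sum_{i\in J}h_i=1.
\]
Define $\phi_i\in C_c(S_i)$ and $\psi_i\in C_c(S_i^{-1})$ by
\[
 \phi_i(\alpha)=h_i(r(\alpha))^{1/q},\qquad \psi_i(\alpha^{-1})=h_i(r(\alpha))^{1/p}\qquad(\alpha\in S_i),
\]
so that $\phi_i*\psi_i=h_i$. For $f\in\cC(L)$, the functions $\psi_i*f*\phi_j$ lie in $\cC(G)$, and by local finiteness only finitely many are nonzero. Thus
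\[
 \rho(f)=\bigl[\pi(\psi_i*f*\phi_j)\bigr]_{i,j\in J}
\]
is a bounded operator on the $L^p$-space $\ell^p(J,E)$. The linear map $\rho$ is multiplicative, because
\[
 \sum_jf*\phi_j*\psi_j*g=\sum_jf*h_j*g=f*g,
\]
with only finitely many nonzero terms. The $(0,0)$ entry of $\rho(a)$ is $\pi(a)$, so $\|\rho(a)\|\geq\|\pi(a)\|$.

\smallskip
\emph{Contractivity.} Let $f\in\cC(L)$ and $\eps>0$. Take $f_k\in C_c(W_k)$ and $F$ from Lemma~\ref{lem:decomp}, and put $w_{ijk}=\psi_i*f_k*\phi_j$. We consider only the finitely many triples with $w_{ijk}\neq0$.

The function $w_{ijk}$ is elementary on the open bisection $D=S_i^{-1}W_kS_j$ of $G$. Each $\delta\in D$ factors uniquely as $\delta=\alpha^{-1}\gamma\beta$ with $\alpha\in S_i$, $\gamma\in W_k$, $\beta\in S_j$. The factors depend continuously on $\delta$, and
\[
 w_{ijk}(\delta)=h_i(r(\gamma))^{1/p}\,f_k(\gamma)\,h_j(s(\gamma))^{1/q}.
\]
Choose $\chi\in C_c(D)$ with $0\leq\chi\leq1$ and $\chi=1$ on $\supp w_{ijk}$. Define $u_{ijk}\in C_c^+(r(D))$ and $v_{ijk}\in C_c^+(s(D))$ by
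\begin{align*}
 u_{ijk}(r(\delta))&=\chi(\delta)\bigl(|f_k(\gamma)|\,h_j(s(\gamma))\bigr)^{1/q},\\
 v_{ijk}(s(\delta))&=\chi(\delta)\bigl(h_i(r(\gamma))\,|f_k(\gamma)|\bigr)^{1/p}.
\end{align*}
Then $|w_{ijk}(\delta)|=u_{ijk}(r(\delta))\,v_{ijk}(s(\delta))$ for $\delta\in D$. We claim that
\begin{equation}\label{eq:schur}
 \sum_{i,k}v_{ijk}^p\leq\|F\|_{I,s}\ \text{ for each }j,\qquad
 \sum_{j,k}u_{ijk}^q\leq\|F\|_{I,r}\ \text{ for each }i.
\end{equation}
Indeed, the first sum vanishes off $s(S_j)$. At a point $s(\beta)$ with $\beta\in S_j$, the arrow $\gamma$ in the formula for $v_{ijk}$ is the unique element of $W_k$ with source $r(\beta)$, so it does not depend on $i$. Since $\sum_ih_i(r(\gamma))\leq1$, summing first over $i$ and then over $k$ gives at most $\sum_{s(\gamma)=r(\beta)}F(\gamma)$. Likewise, the second sum vanishes off $s(S_i)$. At $s(\alpha)$ with $\alpha\in S_i$, the arrow $\gamma\in W_k$ is determined by $r(\gamma)=r(\alpha)$, and the sum is at most $\sum_{r(\gamma)=r(\alpha)}F(\gamma)$. This proves \eqref{eq:schur}.

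Let $\xi\in\ell^p(J,E)$ and $\eta\in\ell^q(J,E')$. Using in turn Lemma~\ref{lem:dom}, H\"older's inequality, and Lemma~\ref{lem:sum} with \eqref{eq:schur}, we get
\begin{align*}
 |\langle\eta,\rho(f)\xi\rangle|
 &\leq\sum_{i,j,k}\|\pi(u_{ijk})'\eta_i\|\,\|\pi(v_{ijk})\xi_j\|\\
 &\leq\Bigl(\sum_i\sum_{j,k}\|\pi(u_{ijk})'\eta_i\|^q\Bigr)^{1/q}
      \Bigl(\sum_j\sum_{i,k}\|\pi(v_{ijk})\xi_j\|^p\Bigr)^{1/p}\\
 &\leq\|F\|_{I,r}^{1/q}\,\|F\|_{I,s}^{1/p}\,\|\eta\|\,\|\xi\|.
\end{align*}
Hence $\|\rho(f)\|\leq\|f\|_I+\eps$ for every $\eps>0$, and $\rho$ is a representation.
\end{proof}

\begin{cor}\label{cor:full}
If $G$ and $H$ are equivalent and have paracompact unit spaces, then $F^p(G)$ and $F^p(H)$ are Morita equivalent for all $p\in[1,\infty]$.
\end{cor}

\begin{proof}
The linking groupoid $L$ has the paracompact unit space $G^{(0)}\sqcup H^{(0)}$. By Theorem~\ref{thm:full}, the closures of $\cC(G)$ and $\cC(H)$ in $F^p(L)$ are $F^p(G)$ and $F^p(H)$. Apply Proposition~\ref{prop:pair}.
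\end{proof}

This completes the proof of the main theorem.

\begin{rem}\label{rem:para}
Paracompactness was used only to choose the family $(h_i)$ in Theorem~\ref{thm:full}, and it can be dropped (cf.\ \cite[Theorem~1.2]{CZ}). For each compact $K\subseteq L^{(0)}$, choose instead a finite family, with the same $h_0$, whose sum is at most $1$ and equals $1$ on $K$. The proof above gives a linear map $\rho_K$ with $\|\rho_K(f)\|\leq\|f\|_I$ and $\|\rho_K(a)\|\geq\|\pi(a)\|$. It satisfies $\rho_K(f)\rho_K(g)=\rho_K(f*g)$ as soon as $K\supseteq s(\{f\neq0\})$. Take an ultrafilter containing the set $\{K:K\supseteq K_0\}$ for every compact $K_0$. For $p<\infty$, an ultraproduct of $L^p$-spaces is an $L^p$-space \cite{Hei}, so the ultraproduct of the maps $\rho_K$ is the required representation.
\end{rem}

\end{document}
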